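\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\I}{{\rm i}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Nonclassical shocks in anisotropic $(2+1)$d growth and the $q$-Whittaker particle system}
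\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A local growth model is expected to follow the viscosity solution of the Hamilton-Jacobi equation given by its speed of growth. In the anisotropic KPZ class its fluctuations are expected to be logarithmic. We show that the $q$-Whittaker particle system departs from this picture once shocks are present. For every fixed $q$ close enough to $1$ we exhibit two ordered smooth initial profiles whose order is reversed by a macroscopic amount. Hence no viscosity solution, for any Hamiltonian, describes the model. For the ODEs which govern the system as $q\to1$ we find explicit undercompressive shocks. In the Gaussian limit around such a shock, the height variance grows at least like $t^{1/2}$ in a macroscopic region where the interface is planar and the speed has anisotropic signature.
\end{abstract}

\sloppy\maketitle
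\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The large-scale theory of random growth rests on a single function, the speed $v(\rho)$ at which an interface of slope $\rho$ advances. This function is supposed to fix the macroscopic evolution of every initial shape, and its Hessian is supposed to fix the size of the fluctuations. This article shows that, for a standard model of two-dimensional growth, neither statement holds in general after the interface develops a corner.

\subsection{Growth past singularities in $(2+1)$-dimensions}
When space, time and height are scaled by the same large factor, the height function of a local growth model should converge to a solution of
\begin{equation}\label{eqHJ}
\partial_t\phi=v(\nabla\phi).
\end{equation}
Smooth solutions of \eqref{eqHJ} break down in finite time. The accepted prediction is that the model then selects the viscosity solution; see \cite[Section 2]{Ton18}. As for fluctuations, Wolf \cite{Wol91} predicted that the height variance grows like $\ln t$ when the Hessian of $v$ has negative determinant. Such models form the anisotropic Kardar-Parisi-Zhang (KPZ) class.

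The rigorous results support this picture. Borodin and Ferrari \cite{BF08} proved logarithmic fluctuations for a system of interlacing particles with packed initial data, and Toninelli \cite{Ton17} obtained logarithmic bounds for its stationary version. Convergence of that system to the viscosity solution was proved by Legras and Toninelli \cite{LegT} and Lerouvillois and Toninelli \cite{LerT}, and Zhang \cite{Zha} treated domino shuffling. These hydrodynamic limits rely, as does the general approach of Rezakhanlou \cite{Rez}, on the dynamics preserving the order between interfaces.

The model of \cite{BF08} is the case $q=0$ of the $q$-Whittaker particle system of Borodin and Corwin \cite{BC11}. For $q\in(0,1)$ this system has explicit Gibbs stationary measures \cite{CT}. As $q\to1$ it follows a system of ODEs, with Gaussian fluctuations given by linear SDEs. Borodin, Corwin and Toninelli \cite{BCT} studied these SDEs around planar solutions, and Borodin, Corwin and Ferrari \cite{BCF} studied them for packed initial data. Both works found logarithmic covariances and the Edwards-Wilkinson equation. With similar behavior at the two ends of the parameter range, \cite{BCF} suggested that the asymptotics do not depend on $q$. None of the solutions considered in these two works contains a shock.

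\subsection{Shocks in the $q$-Whittaker particle system}
Write $q=e^{-\e}$. In suitable coordinates (Section~\ref{secModel}) the state is a height function $h(j,i)$ with nonnegative gaps
$$
a=h(j,i-1)-h(j,i),\qquad c=h(j,i)-h(j-1,i),\qquad a^+=h(j-1,i)-h(j-1,i+1).
$$
The height at $(j,i)$ increases at rate
\begin{equation}\label{eqRate}
R=(1-q^{a})\,\frac{1-q^{a^++c+1}}{1-q^{c+1}}=(1-q^a)\left(1+\frac{1-q^{a^+}}{q^{-c-1}-1}\right),
\end{equation}
and pushes its neighbors when this is needed to keep $c\geq0$. For $q>0$, raising the neighbor $h(j-1,i+1)$ lowers the rate. So the dynamics does not preserve order, and the question is whether this can be seen macroscopically.

Our main result, Theorem~\ref{thmMain}, says that it can. For every fixed $q$ close enough to $1$ there are smooth profiles $\phi\leq\psi$, a point $x$ and numbers $t,\delta>0$ such that the particle systems on a torus of side $N$ started from these profiles satisfy
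$$
\lim_{N\to\infty}\PP\Big(h^{\phi}_{Nt}(\lfloor Nx\rfloor)\geq h^{\psi}_{Nt}(\lfloor Nx\rfloor)+\delta N\Big)=1.
$$
Viscosity solutions preserve order. Thus, whatever the function $v$ is, the law of large numbers is not given by the viscosity solution of \eqref{eqHJ}. We know of no earlier example of this among growth models with translation invariant rates and Gibbs stationary measures.

The mechanism is as follows. When the slope $c$ is small, an interface with $a\approx1/\e$ grows at speed about $1/(\e c)$. An order preserving evolution must then invade a flat region, where $a=0$, at speed at least of order $1/c$. But the large term in \eqref{eqRate} needs two consecutive gaps to be open, and at the edge of a flat region the second gap must first grow exponentially from a small seed. This slows the front by a factor $\ln\frac1{\e c}$. Proposition~\ref{propFront} turns this into a proof by means of a Lyapunov function which is insensitive to pushing.

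As $q\to1$ the phenomenon becomes explicit, and no flat region is needed. Proposition~\ref{propShock} shows that the ODEs of \cite{BCF} have the exact solutions
$$
X_\tau(j,i)=\gamma j+\ln\big(e^{v_+\tau-\alpha_+i}+e^{v_-\tau-\alpha_-i}\big),\qquad e^{-\alpha_+}+e^{-\alpha_-}=e^{\gamma}.
$$
For a range of parameters these shocks are undercompressive: characteristics enter on one side and leave on the other. The shock then acts as a one-dimensional interface with its own fluctuations, which the outgoing characteristics carry into the bulk. Theorem~\ref{thmVar} proves that the Gaussian fluctuations $\xi$ around this solution satisfy
$$
{\rm Var}\,\xi_T(j,\lfloor wT\rfloor)\geq {\rm const}\cdot\sqrt T
$$
for an interval of velocities $w$. At these points the interface is asymptotically planar and $\det{\rm Hess}\,v<0$. A planar solution with the same slope has variance of order $\ln T$ \cite{BCT}. So the local slope does not determine the size of the fluctuations.

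Undercompressive shocks are well known for deterministic equations which combine dissipation and dispersion. See Jacobs, McKinney and Shearer \cite{JMS} for the modified KdV-Burgers equation, Hayes and LeFloch \cite{HL} for difference schemes, and the book \cite{LeF}. The idea of looking for them here comes from that theory. Indeed, for profiles which are linear in $j$ our ODEs are a dissipative perturbation of the modified Volterra lattice, a discrete modified KdV equation.

Let us state the limits of these results. Theorem~\ref{thmMain} concerns the discrete model at fixed $q$, but its profile $\psi$ has a flat piece, and we do not identify the true macroscopic limit. Theorem~\ref{thmVar} involves only non-degenerate slopes, but it concerns the Gaussian limit and gives only a lower bound. We expect, but do not prove, that at fixed $q$ the fluctuations behind such a shock have the one-dimensional KPZ order $t^{1/3}$. Nothing here contradicts Wolf's prediction for planar or packed initial data, and we do not address the Edwards-Wilkinson limit at fixed $q$.

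\section{Notation and background}\label{secModel}

\subsection{The particle system on the torus}
Throughout, $q=e^{-\e}\in(0,1)$. The variables $\lambda^{(n)}_k$ of \cite{BC11,BCF} are related to ours by $h(j,i)=\lambda^{(i+j)}_i$. Fix integers $N\geq3$ and $\bar a,\bar c\geq1$. A \emph{configuration} is a function $h:\Z^2\to\Z$ such that
$$
h(j+N,i)=h(j,i)+N\bar c,\qquad h(j,i+N)=h(j,i)-N\bar a,
$$
and such that the gaps
$$
a(j,i)=h(j,i-1)-h(j,i),\qquad c(j,i)=h(j,i)-h(j-1,i)
$$
are nonnegative. We put $a^+(j,i)=a(j-1,i+1)$. The gaps are functions on the torus $(\Z/N\Z)^2$.

Each site $x=(j,i)$ of the torus carries a clock whose rate $R(x)$ is given by \eqref{eqRate}. When it rings, take the largest $m\geq0$ with $c(j+1,i)=\dots=c(j+m,i)=0$, and raise $h$ by one at $(j,i),\dots,(j+m,i)$ and at their periodic copies. Since $\bar c>0$ we have $m<N$. The result is again a configuration. This is the push-block dynamics of \cite{BC11,BCF} in the periodic setting of \cite{CT,BCT}. We write $h_t$ for the process and $\mathcal L$ for its generator. All rates are at most $1/(1-q)$.

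\subsection{Stationary measure}
The gaps form a Markov chain on a finite set $\mathcal X$. With $(q;q)_n=\prod_{u=1}^n(1-q^u)$, define
$$
\cE(h)=\sum_{x\in(\Z/N\Z)^2}\ln\frac{(q;q)_{a^+(x)}\,(q;q)_{c(x)}}{(q;q)_{a^+(x)+c(x)}}.
$$

\begin{proposition}\label{propStat}
The probability measure $\pi$ on $\mathcal X$ proportional to $e^{-\cE}$ is stationary.
\end{proposition}

This is due to Corwin and Toninelli \cite{CT}. Since they parametrize the torus differently, we verify it in Appendix~\ref{appStat}.

\subsection{ODE and SDE limits}
Under the scaling $t=\e^{-1}\tau$, $h=\e^{-1}X+\e^{-1/2}\xi$, the limit $\e\to0$ leads to the following equations; see \cite[Sections 3.3 and 4.2]{BCF} and \cite{BCT}. With $a,a^+,c$ now denoting the gaps of $X$,
\begin{equation}\label{eqODE}
\dot X_\tau(x)=\mathsf R(a,a^+,c):=(1-e^{-a})\frac{1-e^{-a^+-c}}{1-e^{-c}},
\end{equation}
and
\begin{equation}\label{eqSDE}
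d\xi_\tau(x)=(\cD_\tau\xi_\tau)(x)\,d\tau+\sqrt{\dot X_\tau(x)}\,dW_\tau(x),\qquad \xi_0=0.
\end{equation}
Here $\cD_\tau$ is the linearization of the right-hand side of \eqref{eqODE} at $X_\tau$, and the $W(x)$ are independent standard Brownian motions. We consider these equations on $\Z^2$, for solutions whose gaps stay in a compact subset of $(0,\infty)$. Then $\cD_\tau$ is a bounded operator on $\ell^2(\Z^2)$. If $\Phi$ denotes its propagator, the solution of \eqref{eqSDE} is the centered Gaussian field with
\begin{equation}\label{eqVarFormula}
{\rm Var}\,\xi_T(x)=\int_0^T\sum_{x'\in\Z^2}\Phi(T,x;\tau,x')^2\,\dot X_\tau(x')\,d\tau.
\end{equation}

The plane $\gamma j-\alpha i$ moves under \eqref{eqODE} with speed
\begin{equation}\label{eqSpeed}
v(\alpha,\gamma)=(1-e^{-\alpha})+\kappa(1-e^{-\alpha})^2,\qquad \kappa=\frac1{e^\gamma-1}.
\end{equation}
Direct differentiation gives
$$
\det{\rm Hess}\,v=\kappa(1+\kappa)\,e^{-\alpha}(1-e^{-\alpha})^2\big(4\kappa^2e^{-\alpha}-(1+2\kappa)^2\big)<0,
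$$
so every slope $\alpha,\gamma>0$ has anisotropic signature.

\subsection{Viscosity solutions}
We use two facts from \cite{CL}. First, for continuous $v$, Lipschitz viscosity solutions of \eqref{eqHJ} which are ordered at time $0$ remain ordered. Second, by definition, if a smooth function $\chi$ touches a viscosity solution from below at some point, then $\partial_t\chi\geq v(\nabla\chi)$ at that point.

\section{Failure of the comparison principle at fixed $q$}

Let $g:\R\to\R$ be any smooth non-increasing function with $g(x+1)=g(x)-1$ and $g=0$ on $[0,\frac12]$. Define the profiles
$$
\phi(y,x)=\bar c\,y-\bar a\,(x+\tfrac12),\qquad \psi(y,x)=\bar c\,y+\bar a\,g(x).
$$
Since $g\geq-1$ on $[\frac12,1]$, we have $\phi\leq\psi$. Let $h^\phi_t$ and $h^\psi_t$ be the particle systems started from $\lfloor N\phi(j/N,i/N)\rfloor$ and $\lfloor N\psi(j/N,i/N)\rfloor$. In particular $h_0^\phi\leq h_0^\psi$ everywhere.

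\begin{theorem}\label{thmMain}
There exist $\gamma>0$ and $q_0<1$ such that the following holds for every fixed $q\in(q_0,1)$. Take $\bar a=\lceil1/\e\rceil$, $\bar c=\lceil\gamma/\e\rceil$, $T=6\gamma N/\e$ and $x_N=(0,\lfloor N/4\rfloor)$. Then
$$
\lim_{N\to\infty}\PP\big(h^\psi_T(x_N)=0\big)=1\qquad\text{and}\qquad\lim_{N\to\infty}\PP\big(h^\phi_T(x_N)\geq\bar aN\big)=1.
$$
\end{theorem}

\begin{corollary}
For $q\in(q_0,1)$ there is no continuous function $v$ such that, for both initial profiles $\phi$ and $\psi$, the rescaled height $N^{-1}h_{Nt}(\lfloor Ny\rfloor,\lfloor Nx\rfloor)$ converges in probability at every $(t,y,x)$ to the viscosity solution of \eqref{eqHJ}.
\end{corollary}

The corollary follows at once, since the two viscosity solutions would be ordered. The theorem is proved in Section~\ref{secProofMain} from an upper bound on the speed of a front and a lower bound on the speed of a plane. We make no attempt to optimize constants.

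\subsection{Speed of a front}
The following bound holds for every $q\in(0,1)$, and it assumes nothing about the initial data outside a strip.

\begin{proposition}\label{propFront}
Let $\bar c\geq4$, and suppose that $h_0(j,i)=\bar cj$ for all $j$ and $1\leq i\leq M+1$. Then for $1\leq i\leq M$ and $t\geq0$,
$$
\EE\sum_{j=1}^N\big(h_t(j,i)-h_0(j,i)\big)\leq N\bar c\,(\e\bar c)^{i-1}e^{C_0t/\bar c},\qquad C_0=4224.
$$
\end{proposition}

The sum on the left does not satisfy a closed inequality, because sites with a small gap $c$ move very fast or are pushed. We replace it by a soft maximum in which such sites carry little weight.

Call $y:\Z\to\Z_{\geq0}$ \emph{admissible} if it is $N$-periodic and $y(\ell-1)-y(\ell)\leq\bar c$ for all $\ell$. For admissible $y$ put
$$
w_m=(1-e^{-\bar c/2})e^{-m\bar c/2},\qquad Y(j)=\ln\sum_{m\geq0}w_me^{y(j-m)},\qquad p_j(\ell)=w_{j-\ell}\,e^{y(\ell)-Y(j)}\quad(\ell\leq j),
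$$
and $p_j(\ell)=0$ for $\ell>j$. Both $w$ and $p_j$ are probability vectors. By Jensen's inequality,
\begin{equation}\label{eqJensen}
Y\geq0,\qquad\sum_{j=1}^NY(j)\geq\sum_{j=1}^Ny(j).
\end{equation}

\begin{lemma}\label{lemShadow}
Let $\bar c\geq4$, let $y\leq y'$ be admissible, and define $p_j$ from $y$. Then
$$
\sum_{j=1}^N\sum_{\ell\in\Z}p_j(\ell)\,y'(\ell)\leq66\sum_{j=1}^Ny'(j).
$$
\end{lemma}

\begin{proof}
Let $E(j)=\max_{m\geq0}\big(y'(j-m)-m\bar c/8\big)$, so that $E\geq0$. If $y'(j-m)>2E(j)$, then $y'(j-m)<m\bar c/4$. In that case, since $Y\geq0$,
$$
p_j(j-m)\leq e^{y'(j-m)-m\bar c/2}\leq e^{-m\bar c/4}\leq e^{-m}.
$$
Therefore $\sum_\ell p_j(\ell)y'(\ell)\leq2E(j)+\sum_{m\geq0}e^{-m}y'(j-m)$. The last term sums over a period to at most $2\sum_jy'(j)$. It remains to show that $\sum_jE(j)\leq32\sum_jy'(j)$.

Assign to $j$ the largest $\ell\leq j$ which maximizes $y'(\ell)+\ell\bar c/8$. The sites assigned to a given $\ell$, if there are any, form an interval $\{\ell,\dots,\ell+n-1\}$. These intervals partition $\Z$ periodically. On such an interval $E\leq y'(\ell)$, and $E(\ell+n-1)\geq0$ gives $(n-1)\bar c/8\leq y'(\ell)$. For $0\leq u\leq(n-1)/16$, admissibility then gives
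$$
y'(\ell+u)\geq y'(\ell)-u\bar c\geq y'(\ell)/2.
$$
There are at least $n/16$ such $u$. So the sum of $y'$ over the interval is at least $ny'(\ell)/32$, while the sum of $E$ is at most $ny'(\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propFront}]
For $1\leq i\leq M+1$ let $y_i(j)=h(j,i)-\bar cj$. Heights never decrease, so each $y_i$ is admissible at all times. Also $y_i\leq y_{i-1}$ for $i\geq2$. Let $U_i=\sum_{j=1}^NY(j)$, with $Y$ built from $y_i$. Fix $i\leq M$, and write $y=y_i$ and $c(\ell)=c(\ell,i)$.

Only the clocks in column $i$ change $U_i$. A ring at $\ell$ raises $y$ at $\ell,\dots,\ell+m$ and at the periodic copies of these sites. Before the move $y(\ell+u)=y(\ell)-u\bar c$ for $u\leq m$, and so $p_j(\ell+u)\leq e^{-2u}p_j(\ell)$. The increase of $Y(j)$ is at most $e-1$ times the total $p_j$-weight of the raised sites. As $(e-1)/(1-e^{-2})\leq2$, we get
\begin{equation}\label{eqLY}
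\mathcal LY(j)\leq2\sum_{\ell\in\Z}p_j(\ell)\,R(\ell,i).
\end{equation}

Next we bound the rates. Since $y_{i+1}\geq0$, we have $a^+(\ell,i)\leq y(\ell-1)$. Using $1-q^{a^+}\leq\e a^+$ and $q^{-c-1}-1\geq\e(c+1)$ in \eqref{eqRate},
$$
R(\ell,i)\leq\big(1-q^{a(\ell,i)}\big)+\frac{y(\ell-1)}{c(\ell)+1}.
$$
The first term is at most $1$, and for $i\geq2$ it is at most $\e y_{i-1}(\ell)$. For the second term, if $c(\ell)\geq\bar c/4$ then $1/(c(\ell)+1)\leq4/\bar c$. If $c(\ell)<\bar c/4$ and $\ell\leq j$, then
$$
p_j(\ell)=p_j(\ell-1)\,e^{c(\ell)-\bar c/2}\leq p_j(\ell-1)\,e^{-\bar c/4}\leq\frac4{\bar c}\,p_j(\ell-1).
$$
Put $y'(\ell)=\max\{y(\ell),y(\ell-1)\}$. This function is admissible and $\sum_jy'(j)\leq2\sum_jy(j)$. The two cases together give
$$
\sum_\ell p_j(\ell)\frac{y(\ell-1)}{c(\ell)+1}\leq\frac4{\bar c}\sum_\ell\big(p_j(\ell)+p_j(\ell-1)\big)y(\ell-1)\leq\frac8{\bar c}\sum_\ell p_j(\ell)\,y'(\ell).
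$$

Now sum \eqref{eqLY} over $j$, apply Lemma~\ref{lemShadow} to $y'$ and to $y_{i-1}$, and use \eqref{eqJensen}. This yields
$$
\mathcal LU_1\leq2N+\frac{2112}{\bar c}U_1,\qquad \mathcal LU_i\leq132\,\e\,U_{i-1}+\frac{2112}{\bar c}U_i\quad(2\leq i\leq M).
$$
The rates are bounded, so $\frac d{dt}\EE U_i=\EE\,\mathcal LU_i$. Also $U_i=0$ at time $0$. The functions $N\bar c\,(\e\bar c)^{i-1}e^{4224t/\bar c}$ form a supersolution of this triangular system of linear inequalities. By Gronwall's inequality and induction on $i$ they dominate $\EE U_i$. We conclude by \eqref{eqJensen}.
\end{proof}

\subsection{Speed of a planar interface}
Without monotonicity we cannot compare a planar initial condition with a stationary one. We use the convexity of the energy $\cE$ instead.

\begin{proposition}\label{propPlane}
For each $\gamma\in(0,1)$ there is $\e_0>0$ such that the following holds for $\e<\e_0$. Take $\bar a=\lceil1/\e\rceil$, $\bar c=\lceil\gamma/\e\rceil$, $T=6\gamma N/\e$, and $h_0(j,i)=\bar cj-\bar ai+{\rm const}$. Then, uniformly in the site $x$,
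$$
\lim_{N\to\infty}\PP\big(h_T(x)-h_0(x)\geq2\bar aN\big)=1.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the energy stays low.} The gaps $a$ sum to $N^2\bar a$ and the gaps $c$ sum to $N^2\bar c$. Hence $|\mathcal X|\leq e^{\Lambda N^2}$ with $\Lambda=2+\ln(\bar a+1)+\ln(\bar c+1)$. By Proposition~\ref{propStat}, the probability of being in a state $h\in\mathcal X$ at time $t$ is at most $\pi(h)/\pi(h_0)=e^{\cE(h_0)-\cE(h)}$. A union bound gives, for every $t$,
\begin{equation}\label{eqEnergy}
\PP\big(\cE(h_t)>\cE(h_0)+2\Lambda N^2\big)\leq e^{-\Lambda N^2}.
\end{equation}

\emph{Step 2: low energy forces nearly constant gaps.} Let $G(u)=\int_0^u\ln(1-e^{-s})\,ds$. The integrand is negative and increasing, so
$$
0\leq\e\ln(q;q)_n-G(\e n)\leq|G(\e)|\qquad\text{for all }n\geq0.
$$
Put $\sigma(u,u')=G(u)+G(u')-G(u+u')$. We have $G''(u)=1/(e^u-1)$, and therefore
$$
G''(u)G''(u')=G''(u+u')\big(1+G''(u)+G''(u')\big).
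$$
It follows that the Hessian of $\sigma$ has determinant $G''(u+u')>0$. Its diagonal entries are positive. So $\sigma$ is convex on $[0,\infty)^2$, with positive definite Hessian in the interior.

Let $B\geq0$ be $\sigma$ minus its tangent plane at $(\e\bar a,\e\bar c)$. The gaps $a^+$ and $c$ have averages $\bar a$ and $\bar c$. So if $\cE(h)\leq\cE(h_0)+2\Lambda N^2$, then
\begin{equation}\label{eqBregman}
\frac1{N^2}\sum_xB\big(\e a^+(x),\e c(x)\big)\leq3|G(\e)|+2\e\Lambda.
\end{equation}
The right-hand side does not depend on $N$ and tends to $0$ with $\e$.

By \eqref{eqSpeed} and $\kappa\geq1/\gamma-1/2$, we have $v(1,\gamma)\geq(1-e^{-1})^2/\gamma>0.39/\gamma$. By continuity there is $\delta>0$ such that, for small $\e$, the rate $R(x)$ is at least $0.38/\gamma$ whenever
$$
\e|a(x)-\bar a|,\quad\e|a^+(x)-\bar a|,\quad\e|c(x)-\bar c|\ \leq\delta.
$$
Call such a site good. By convexity, outside the $\delta$-neighborhood of $(\e\bar a,\e\bar c)$ the function $B$ is bounded below by a positive constant which does not depend on small $\e$. Since $a$ is a translate of $a^+$, inequality \eqref{eqBregman} implies that at most $N^2/50000$ sites are not good, provided $\e<\e_0(\gamma)$. We also require $\e_0\leq1/50$.

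\emph{Step 3: counting jumps.} For $x=(j,i)$ and $n=\lfloor N/20\rfloor$, let
$$
S=\{(j',i'):j-n<j'\leq j,\ i\leq i'<i+n\}.
$$
For large $N$ we have $|S|\geq N^2/500$, so in a low energy state at least $99\%$ of the sites of $S$ are good. By \eqref{eqEnergy}, Fubini's theorem and Markov's inequality, with probability tending to one the energy is low at all times in $[0,T]$ except for a set of measure at most $1$. On this event, for large $N$,
$$
\int_0^T\sum_{x'\in S}R(x')\,dt\geq(T-1)\cdot0.99\,|S|\cdot\frac{0.38}\gamma\geq\frac{2.2\,N|S|}\e.
$$
The number $J$ of rings in $S$ up to time $T$ differs from this integral by a martingale of variance at most $|S|T/(1-q)=\Or(N^3)$. So $J\geq2.15\,N|S|/\e\geq2.1\,\bar aN|S|$ with probability tending to one.

Each ring raises the height at its own site. For $x'\in S$ we have $h_T(x)\geq h_T(x')$ and $h_0(x')\geq h_0(x)-n(\bar a+\bar c)\geq h_0(x)-\bar aN/10$. Averaging over $x'\in S$,
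$$
h_T(x)\geq h_0(x)-\bar aN/10+J/|S|\geq h_0(x)+2\bar aN.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}\label{secProofMain}
Fix $\gamma$ by $\ln\frac1{2\gamma}=25C_0$, and let $\e<\min\{\e_0(\gamma),\gamma/4\}$. Then $\bar c\geq4$, $\e\bar c\leq2\gamma$ and $T/\bar c\leq6N$. We have $h_0^\psi(j,i)=\bar cj$ for $0\leq i\leq N/2$. Proposition~\ref{propFront} with $i=M=\lfloor N/4\rfloor$ gives
$$
\PP\big(h_T^\psi(x_N)\neq0\big)\leq N\bar c\,\exp\big(-25C_0(M-1)+6C_0N\big)\longrightarrow0.
$$
On the other hand $h_0^\phi$ is planar and $h_0^\phi(x_N)\geq-\frac34\bar aN-1$. The second claim therefore follows from Proposition~\ref{propPlane}.\qed

\section{Undercompressive shocks and their Gaussian fluctuations}

\subsection{Explicit shock solutions}
In this section we fix numbers
\begin{equation}\label{eqParam}
0<r_-<r_+<1,\qquad r_++r_->1,\qquad r_+r_-\leq\tfrac14,
\end{equation}
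for instance $r_+=9/10$ and $r_-=1/5$. Note that $r_-<\frac12<r_+$. Put $\gamma=\ln(r_++r_-)$ and $\kappa=1/(e^\gamma-1)$, so that $1+\kappa=\kappa(r_++r_-)$. Put $\alpha_\pm=-\ln r_\pm$ and $f(\alpha)=v(\alpha,\gamma)$. From \eqref{eqSpeed},
$$
v_\pm:=f(\alpha_\pm)=\kappa r_\mp(1-r_\pm),\qquad f'(\alpha_\pm)=r_\pm(2\kappa r_\mp-1).
$$
The number $f'(\alpha)$ is the characteristic velocity in the $i$ direction. We also write
$$
\Omega=v_--v_+=\kappa(r_+-r_-),\qquad\Delta=\alpha_--\alpha_+,\qquad s=\Omega/\Delta,\qquad\mu=\kappa r_+r_-.
$$

\begin{proposition}\label{propShock}
The function
\begin{equation}\label{eqShock}
X_\tau(j,i)=\gamma j+\ln Z_i,\qquad Z_i=r_+^{\,i}e^{v_+\tau}+r_-^{\,i}e^{v_-\tau},
\end{equation}
solves \eqref{eqODE}. Its Euler scaling limit $\gamma y+\max_\pm(v_\pm\tau-\alpha_\pm x)$ has a shock on $x=s\tau$, and $f'(\alpha_\pm)<s$. This limit is not a viscosity solution of \eqref{eqHJ} with the speed \eqref{eqSpeed}.
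\end{proposition}

\begin{proof}
For $X=\gamma j+\ln Z_i$, equation \eqref{eqODE} reads
$$
\dot Z_i=(Z_{i-1}-Z_i)\,\frac{(1+\kappa)Z_i-\kappa Z_{i+1}}{Z_{i-1}}.
$$
Both $r_\pm$ satisfy $(1+\kappa)r_\pm-\kappa r_\pm^2=\mu$, so the fraction equals $\mu$. The resulting linear equation $\dot Z_i=\mu(Z_{i-1}-Z_i)$ holds because $v_\pm=\mu(1/r_\pm-1)$.

The ratio $s/\kappa$ is the logarithmic mean of $r_+$ and $r_-$, which exceeds their geometric mean. Hence
$$
s>\kappa\sqrt{r_+r_-}\geq2\kappa r_+r_->f'(\alpha_\pm).
$$
Every convex combination of the two planes touches the limit from below along the shock. For a viscosity solution, the chord of $f$ over $[\alpha_+,\alpha_-]$ would therefore lie above $f$. This chord has slope $s>f'(\alpha_-)$, so it lies strictly below $f$ just to the left of $\alpha_-$.
\end{proof}

The gaps of \eqref{eqShock} satisfy $c=\gamma$ and $\alpha_+\leq a\leq\alpha_-$, and $v_+\leq\dot X\leq v_-$. Behind the shock, at $i=w\tau$ with $w<s$, the solution is exponentially close to a plane of slope $(\alpha_-,\gamma)$. The points with $f'(\alpha_-)<w<s$ are those whose characteristics come out of the shock.

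\begin{theorem}\label{thmVar}
Assume \eqref{eqParam}, and let $\xi$ solve \eqref{eqSDE} around the solution \eqref{eqShock}. For every $w\in(f'(\alpha_-),s)$ there is $c_w>0$ such that, for all $j$ and all large $T$,
$$
{\rm Var}\,\xi_T(j,\lfloor wT\rfloor)\geq c_w\sqrt T.
$$
\end{theorem}

The proof does not need any stability analysis. We construct approximate solutions of the linearized equation which describe a slowly bending shock, and we apply the Cauchy-Schwarz inequality. Below, constants depend only on $r_\pm$ and $w$.

\subsection{Linearization around the shock}
The coefficients of $\cD_\tau$ do not depend on $j$. So $\cD_\tau$ maps $e^{\I\theta j}\eta(i)$ to $e^{\I\theta j}(\cD^\theta_\tau\eta)(i)$ for a tridiagonal operator $\cD^\theta_\tau$. Put
$$
k=e^{-\I\theta}-1,\qquad r=r_-/r_+=e^{-\Delta},\qquad z=r^ie^{\Omega\tau}.
$$
The shock is located at $z\approx1$, and $z\to\infty$ behind it. In terms of $z$,
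$$
A:=1-\frac{Z_i}{Z_{i-1}}=\frac{(1-r_+)+(1-r_-)z/r}{1+z/r},\qquad\dot X=\frac{v_++v_-z}{1+z}.
$$
For functions $u$ on $(0,\infty)$ define
\begin{align*}
\cM u&=(r_+-r_-)zu'(z)+r_-\big(u(z)-u(z/r)\big)-A\Big[r_+\big(u(z)-u(rz)\big)+r_-\big(u(z)-u(z/r)\big)\Big],\\
\cN u&=r_+A\,u(rz)-\dot X\,u(z).
\end{align*}

\begin{lemma}\label{lemLin}
If $\eta=e^{\lambda\tau}u(z)/(1+z)$, then
$$
(\partial_\tau-\cD^\theta_\tau)\eta=\frac{e^{\lambda\tau}}{1+z}\big(\lambda u+\kappa\cM u+\kappa k\,\cN u\big).
$$
\end{lemma}

\begin{proof}
For general $X$ put $Z=e^{X-\gamma j}$, and let a prime denote the value on the line $j-1$. Then \eqref{eqODE} reads
$$
\dot Z_i=(Z_{i-1}-Z_i)\,\varrho_i,\qquad\varrho_i=\frac{Z_i}{Z_{i-1}}\cdot\frac{(1+\kappa)Z_i-\kappa Z'_{i+1}}{(1+\kappa)Z_i-\kappa Z'_i}.
$$
On the solution \eqref{eqShock}, the numerator of the last fraction is $\mu Z_{i-1}$, its denominator is $Z_i$, and $\varrho_i=\mu$. A perturbation $e^{\I\theta j}\zeta_i$ of $Z$, with $\zeta_i=Z_i\eta(i)$, therefore changes $\varrho_i$ to first order by $e^{\I\theta j}$ times
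$$
\frac{(1+\kappa)\zeta_i-\kappa(1+k)\zeta_{i+1}-\mu\zeta_{i-1}}{Z_{i-1}}+\frac{\mu\kappa k\,\zeta_i}{Z_i}.
$$
Since $\mu(Z_{i-1}-Z_i)/Z_i=\dot X$, we obtain
$$
Z_i(\partial_\tau-\cD^\theta_\tau)\eta=\dot\zeta_i-\mu(\zeta_{i-1}-\zeta_i)-A\big[(1+\kappa)\zeta_i-\kappa(1+k)\zeta_{i+1}-\mu\zeta_{i-1}\big]-\kappa k\dot X\zeta_i.
$$
Now substitute $\zeta_i=r_+^ie^{(v_++\lambda)\tau}u(z)$, and use $v_++\mu=\mu/r_+=\kappa r_-$ and $1+\kappa=\kappa(r_++r_-)$.
\end{proof}

On powers of $z$ we have
\begin{equation}\label{eqPowers}
(1+z/r)\,\cM z^m=\big(\fa(m)+(z/r)\,\fb(m)\big)z^m,
\end{equation}
where
\begin{align*}
\fa(m)&=(r_+-r_-)m-r_+r_-(r^{-m}-1)-r_+(1-r_+)(1-r^m),\\
\fb(m)&=(r_+-r_-)m-r_-^2(r^{-m}-1)-r_+(1-r_-)(1-r^m).
\end{align*}
One checks directly that
\begin{equation}\label{eqAtOne}
\fa(1)=\fb(1)=0,\qquad\fa'(1)-\fb'(1)=-\Delta(r_+-r_-)^2\neq0.
\end{equation}
In particular $\cM z=0$. This solution corresponds to translating the shock.

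Let $\cU$ be the space of real $C^1$ functions on $(0,\infty)$ with $|u|+|zu'|=\Or(z^{1/2})$. For $u\in\cU$ the function $u/(1+z)$ decays exponentially in $i$ on both sides of the shock. The next lemma is proved in Appendix~\ref{appDiff}.

\begin{lemma}\label{lemDiff}
There exist $u\in\cU$ and $b\in\R$ such that
$$
(1+z/r)\,\cM u=\frac z{1+z}+bz.
$$
\end{lemma}

\subsection{Slowly bending shocks}

\begin{proposition}\label{propMode}
There exist $m_1\in\R$ and $u_*\in\cU$ with the following property. Put
$$
m=1+m_1k,\qquad\lambda=-\kappa\Big(\fb(m)+k\big(r_+(1-r_-)r^m-v_-\big)\Big),\qquad\eta^0=e^{\lambda\tau}\,\frac{z(1+z)^{m-1}+k\,u_*(z)}{1+z}.
$$
Then for small real $\theta$ we have $|\Re\lambda|+|\Re m-1|\leq C\theta^2$, and
$$
\big|(\partial_\tau-\cD^\theta_\tau)\eta^0\big|\leq C\theta^2e^{\tau\Re\lambda}\frac{z^{1/2}}{1+z}.
$$
\end{proposition}

\begin{proof}
Whatever $m_1\in\R$ is, $\lambda$ and $m-1$ are entire functions of $k$ with real Taylor coefficients, and they vanish at $k=0$. As $k=\Or(\theta)$ and $\Re k=\Or(\theta^2)$, the first claim follows.

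For the moment treat $m$ and $k$ as independent complex variables. With $u_m=z(1+z)^{m-1}$, define
$$
\rho(z;m,k)=\cM u_m+k\,\cN u_m-\Big(\fb(m)+k\big(r_+(1-r_-)r^m-v_-\big)\Big)u_m.
$$
Let $|m-1|\leq\frac14$ and $|k|\leq1$. For $z\leq1$ every term is $\Or(z)$. For $z\geq1$ the terms of order $z^m$ cancel, because $A=1-r_-+\Or(1/z)$ and $\dot X=v_-+\Or(1/z)$. What remains is $\Or(z^{\Re m-1})$. So $\rho=\Or(z^{1/2})$ uniformly. Moreover $\rho$ is holomorphic in $(m,k)$ and $\rho(z;1,0)=0$. By Cauchy's estimates,
\begin{equation}\label{eqTaylor}
\rho=(m-1)\rho_1+k\rho_2+\Or\big((|m-1|^2+|k|^2)z^{1/2}\big)
\end{equation}
near $(1,0)$, where $\rho_1,\rho_2$ are the two partial derivatives at that point.

Differentiating \eqref{eqPowers} at $m=1$ gives $\cM(z\ln z)$, and hence
$$
\rho_1=\cM\big(z\ln(1+z)\big)-\fb'(1)z=\cM\big(z\ln(1+1/z)\big)+\big(\fa'(1)-\fb'(1)\big)\frac z{1+z/r}.
$$
Also,
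$$
\rho_2=r_-\big(A-(1-r_-)\big)z-(\dot X-v_-)z=-r_-(r_+-r_-)\frac z{1+z/r}+\Omega\,\frac z{1+z}.
$$
We now work modulo the space $\cM\cU$. Since $z\ln(1+1/z)\in\cU$, equation \eqref{eqAtOne} shows that $\rho_1$ is congruent to a nonzero multiple of $z/(1+z/r)$. The identity
$$
(1+z/r)\frac z{1+z}=\frac zr+\Big(1-\frac1r\Big)\frac z{1+z}
$$
and Lemma~\ref{lemDiff} show that $z/(1+z)$ is congruent to a real multiple of $z/(1+z/r)$. The same is then true of $\rho_2$. So we can choose $m_1\in\R$ and $u_*\in\cU$ with
\begin{equation}\label{eqCorrector}
m_1\rho_1+\rho_2+\cM u_*=0.
\end{equation}

With $m$ and $\lambda$ as in the statement, Lemma~\ref{lemLin} gives
$$
(1+z)e^{-\lambda\tau}(\partial_\tau-\cD_\tau^\theta)\eta^0=\kappa\rho+\kappa k\,\cM u_*+\lambda k\,u_*+\kappa k^2\cN u_*.
$$
By \eqref{eqTaylor} and \eqref{eqCorrector} the right-hand side is $\Or(\theta^2z^{1/2})$.
\end{proof}

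\subsection{Proof of Theorem~\ref{thmVar}}
Let $T$ be large, $|\theta|\leq T^{-1/2}$ and $0\leq\tau\leq T$. We switch the approximate solution on gradually, along the outgoing characteristics. Put $\nu=\Omega-\Delta f'(\alpha_-)$, which is positive by Proposition~\ref{propShock}. Define
$$
F(x)=\max\{x,0\}^3,\qquad E_i=F\Big(\frac{\tau-\nu^{-1}\ln(1+z)}T\Big),\qquad\eta=E\,\eta^0.
$$
Then $\eta=0$ at $\tau=0$. The argument of $F$ is at most $1$, so $F$, $F'$ and $F''$ stay bounded. Both $\eta$ and the error $\mathsf e=(\partial_\tau-\cD_\tau^\theta)\eta$ vanish unless $\ln z\leq\nu T+\Delta$. In that range, by Proposition~\ref{propMode}, $|e^{\lambda\tau}|$ and $|(1+z)^{m-1}|$ are bounded above and below by positive constants.

The off-diagonal entries of $\cD^\theta_\tau$ are $\partial_a\mathsf R$ at $(i,i-1)$ and $-e^{-\I\theta}\partial_{a^+}\mathsf R$ at $(i,i+1)$. Thus $\mathsf e=E(\partial_\tau-\cD^\theta_\tau)\eta^0+K$, with
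$$
K=\dot E_i\,\eta^0(i)-\partial_a\mathsf R\,(E_{i-1}-E_i)\,\eta^0(i-1)+e^{-\I\theta}\partial_{a^+}\mathsf R\,(E_{i+1}-E_i)\,\eta^0(i+1).
$$
For $z\leq1$ we have $\eta^0=\Or(z^{1/2})$, and so $K=\Or(z^{1/2}/T)$. For $z\geq1$ and $d\in\{-1,0,1\}$ we have the expansions
\begin{align*}
\eta^0(i+d)&=e^{\lambda\tau}z^{m-1}+\Or(|\theta|+z^{-1/2}),&\partial_a\mathsf R+\partial_{a^+}\mathsf R&=f'(\alpha_-)+\Or(z^{-1}),\\
E_{i+d}-E_i&=\frac{d\,\Delta}{\nu T}F'+\Or\Big(\frac1{zT}+\frac1{T^2}\Big),&\dot E_i&=\frac1T\Big(1-\frac\Omega\nu\Big)F'+\Or\Big(\frac1{zT}\Big).
\end{align*}
The leading term of $K$ is therefore
$$
\frac{F'}T\,e^{\lambda\tau}z^{m-1}\Big(1-\frac\Omega\nu+\frac{\Delta f'(\alpha_-)}\nu\Big)=0,
$$
and $K=\Or(z^{-1/2}T^{-1}+T^{-3/2})$. Together with Proposition~\ref{propMode}, this gives
$$
|\mathsf e|\leq\frac CT\,\frac{z^{1/2}}{1+z}+\frac C{T^{3/2}}\,\mathbf 1\{0\leq\ln z\leq\nu T+\Delta\}.
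$$
The indicator involves $\Or(T)$ values of $i$. Hence
\begin{equation}\label{eqCost}
\int_0^T\sum_{i\in\Z}|\mathsf e(\tau,i)|^2\,d\tau\leq\frac CT.
\end{equation}

At time $T$ and $i=\lfloor wT\rfloor$ we have $\ln z=(\Omega-\Delta w)T+\Or(1)$. The assumption on $w$ says that $0<\Omega-\Delta w<\nu$. So both $E_i$ and $|\eta^0|$ are bounded below there, and $|\eta(T,i)|\geq c'>0$. Let $\Phi^\theta$ be the propagator of $\cD_\tau^\theta$ on $\ell^2(\Z)$. Duhamel's formula gives
$$
\eta(T,i)=\int_0^T\sum_{i'}\Phi^\theta(T,i;\tau,i')\,\mathsf e(\tau,i')\,d\tau.
$$
By the Cauchy-Schwarz inequality and \eqref{eqCost},
$$
\int_0^T\sum_{i'}|\Phi^\theta(T,i;\tau,i')|^2\,d\tau\geq c''T\qquad\text{for all }|\theta|\leq T^{-1/2}.
$$
Finally we use \eqref{eqVarFormula}, the bound $\dot X\geq v_+$, and Parseval's identity in $j$:
$$
{\rm Var}\,\xi_T(j,i)\geq\frac{v_+}{2\pi}\int_{-\pi}^\pi\int_0^T\sum_{i'}|\Phi^\theta(T,i;\tau,i')|^2\,d\tau\,d\theta\geq\frac{v_+c''}\pi\sqrt T.\qquad\qed
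$$

\appendix
\section{Proof of Proposition~\ref{propStat}}\label{appStat}
Put $b(j,i)=h(j,i)-h(j-1,i+1)$. Then
$$
b(\ell,i)=c(\ell,i)+a(\ell-1,i+1),\qquad b(\ell,i-1)=c(\ell,i)+a(\ell,i),
$$
and $\pi$ is proportional to $\prod_x(q;q)_{b(x)}/\big((q;q)_{a(x)}(q;q)_{c(x)}\big)$. Let $R^*(x)$ be the expression \eqref{eqRate} with $a$ and $a^+$ exchanged. The second form of \eqref{eqRate} gives $R-R^*=q^{a^+}-q^a$, and so
\begin{equation}\label{eqSumRates}
\sum_xR(x)=\sum_xR^*(x)\qquad\text{in every configuration.}
\end{equation}

Consider a move $h\to h'$ at $x=(j,i)$ which raises the sites $(j,i),\dots,(j+m,i)$, and let $x'=(j+m+1,i)$. With a prime on gaps of $h'$,
$$
\frac{\pi(h')}{\pi(h)}=\frac{1-q^{c'(x')+1}}{1-q^{c(x)+1}}\prod_{\ell=j}^{j+m}\frac{(1-q^{a(\ell,i)})(1-q^{b(\ell,i)+1})}{(1-q^{a(\ell,i+1)+1})(1-q^{b(\ell+1,i-1)})}.
$$
This also holds when $m=N-1$, in which case the first fraction is $1$. For $j<\ell\leq j+m$ we have $c(\ell,i)=0$. So the numerator with index $\ell$ cancels the denominator with index $\ell-1$. In the last denominator,
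$$
a(j+m,i+1)+1=(a^+)'(x'),\qquad b(j+m+1,i-1)=a'(x')+c'(x')+1.
$$
What is left is the identity $\pi(h)R(x;h)=\pi(h')R^*(x';h')$.

The moves which lead to $h'$ correspond bijectively to the sites $x'=(j',i)$ with $(a^+)'(x')>0$. Indeed, one recovers $h$ by lowering the maximal string of equal heights in column $i$ whose last site is $(j'-1,i)$. At all other sites $R^*$ vanishes. So the total probability flux into $h'$ is $\pi(h')\sum_{x'}R^*(x';h')$. By \eqref{eqSumRates} this equals the flux out of $h'$.\qed

\section{Proof of Lemma~\ref{lemDiff}}\label{appDiff}
By \eqref{eqPowers}, the Mellin transform turns the equation into a first order difference equation on a strip. We solve it by the classical factorization method for scalar boundary value problems; see \cite{Gak}.

On the line $m=\frac12+\I t$, a direct computation gives
$$
\Re\fa(m)=(r_+-\tfrac12)V(t),\qquad\Re\fb(m)=(r_--\tfrac12)V(t),
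$$
where
$$
V(t)=(\sqrt{r_+}-\sqrt{r_-})^2+2\sqrt{r_+r_-}\,\big(1-\cos(\Delta t)\big)>0.
$$
So on this line $\fa(m)$ and $m$ have positive real parts, while $\fb(m)$ and $m-1$ have negative real parts. The ratios $\fa(m)/m$ and $\fb(m)/(m-1)$ therefore avoid $(-\infty,0]$. With principal logarithms we may define
$$
\beta(t)=\ln\frac{\fb(m)}{m-1}-\ln\frac{\fa(m)}m.
$$
Both ratios equal $r_+-r_-$ up to an error which is $\Or(1/|t|)$ together with all its derivatives. Hence $\beta$ and all its derivatives are $\Or(1/(1+|t|))$.

We use Fourier multipliers in $t$, which act by $e^{\I pt}\mapsto\chi(p)e^{\I pt}$. Suppose that $\chi$ and all its derivatives are $\Or(1+|p|)$. Then the multiplier is $(1-\partial_t^2)^2$ followed by convolution with a rapidly decaying continuous kernel. So it preserves the decay property of $\beta$ just stated, and it preserves Schwartz functions. This applies, uniformly in $|\sigma|\leq\frac12$, to
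$$
\chi_\sigma(p)=\frac{p\,e^{\sigma p}}{2\sinh(p/2)},\qquad\tilde\chi_\sigma(p)=\frac{e^{\sigma p}}{2\cosh(p/2)}.
$$
Applying either family to a function of $t$ produces a function of $\sigma+\I t$ which is continuous on the strip $|\sigma|\leq\frac12$. It is holomorphic inside the strip, because differentiation in $\sigma$ multiplies the symbol by $p$.

Let $\Gamma$ be a primitive on the strip of the function obtained by applying $\chi_\sigma$ to $\beta$. Then $\Gamma=\Or(\ln(2+|t|))$, so $e^{\pm\Gamma}$ and their derivatives grow at most polynomially. Since $\int_{-1/2}^{1/2}\chi_\sigma\,d\sigma=1$, we have $\Gamma(m)-\Gamma(m-1)=\beta(t)$ for $m=\frac12+\I t$. In other words,
\begin{equation}\label{eqFactor}
\frac{\fa(m)}{\fb(m)}\cdot\frac{e^{\Gamma(m)}}m=\frac{e^{\Gamma(m-1)}}{m-1},\qquad\Re m=\tfrac12.
\end{equation}

Next,
$$
H(t)=(m-1)\,r^m\,e^{-\Gamma(m-1)}\frac\pi{\sin\pi m},\qquad m=\tfrac12+\I t,
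$$
is a Schwartz function. Let $Q$ be obtained by applying $\tilde\chi_\sigma$ to $H$. Then $Q$ decays rapidly, uniformly on the strip, and $Q(m)+Q(m-1)=H(t)$ for $m=\frac12+\I t$. Put
$$
P(m)=\frac{r^{-m}e^{\Gamma(m)}Q(m)}m.
$$
This function decays rapidly, and its only singularity in the strip is an at most simple pole at $0$. By \eqref{eqFactor},
\begin{equation}\label{eqCarleman}
\frac{\fa(m)}{\fb(m)}P(m)+\frac1r\,P(m-1)=\frac\pi{\sin\pi m},\qquad\Re m=\tfrac12.
\end{equation}

Finally define
$$
u(z)=\frac1{2\pi\I}\int_{\Re m=1/2}\frac{P(m)}{\fb(m)}\,z^m\,dm.
$$
Then $|u|+|zu'|\leq Cz^{1/2}$, and by \eqref{eqPowers},
$$
(1+z/r)\,\cM u=\frac1{2\pi\I}\int_{\Re m=1/2}\frac{\fa(m)}{\fb(m)}P(m)z^m\,dm+\frac zr\cdot\frac1{2\pi\I}\int_{\Re m=1/2}P(m)z^m\,dm.
$$
Move the second contour to $\Re m=-\frac12$. The pole at $0$ contributes a constant multiple $bz$ of $z$. After the change of variable $m\to m-1$ in that integral, \eqref{eqCarleman} gives
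$$
(1+z/r)\,\cM u=bz+\frac1{2\pi\I}\int_{\Re m=1/2}\frac\pi{\sin\pi m}\,z^m\,dm=bz+\frac z{1+z}.
$$
Since $\cM$ has real coefficients, the real parts of $u$ and $b$ satisfy the same equation.\qed

\end{document}
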